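\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\pa}{\partial}
\newcommand{\rpa}{\overleftarrow{\partial}}
\newcommand{\meas}{\mathcal{D}z\,\mathcal{D}\lambda}

\begin{document}

\begin{center}
{\Large\bf Finite BRST-BV transformations with unrestricted parameters in the $W$-$X$ formulation of the standard and the $Sp(2)$-extended field-antifield formalism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that the finite BRST-BV transformations defined by autonomous Lie equations in the $W$-$X$ formulation violate, in general, the master equation for the gauge-fixing action $X$, and we derive exact criteria for the parameters that preserve it. Lie equations with a running $X$ are free of this defect. In the standard case we solve them by one quadrature, for arbitrary $W$, $X$ and finite Fermionic parameter. The $Sp(2)$ counterparts and the finite Ward identities are also obtained.
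\end{abstract}

\section{Introduction}

Finite field-dependent BRST transformations were introduced for Yang-Mills theory in \cite{JM}, and their Jacobian was computed in \cite{LL}. They were later extended to general gauge theories in the standard \cite{BLT} and the $Sp(2)$-symmetric \cite{BBLT,MR} formalism. These papers use the standard gauge-fixing action and antifield-independent parameters, and they produce a finite change of the gauge Fermion or Boson. In the $W$-$X$ formulation \cite{BT,BMS,BBD} the gauge is fixed more generally, by a solution $X$ of a second quantum master equation. Finite deformations of such solutions are well understood \cite{BBD,BL,JPZ}. Section 6 of \cite{BLT} states, without derivation, that they can be realized as changes of variables by integrating the infinitesimal BRST-BV symmetry. Batalin, Bering and Lavrov \cite{BBL} integrated this symmetry with autonomous Lie equations and found the induced change of $X$. They left open whether the new $X$ obeys the master equation for an arbitrary finite parameter, and gave reasons to doubt it.

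Here we settle that question and remove the restriction on the parameter. We let $X$ run along the flow, in the spirit of Moser's deformation argument \cite{Moser}. This gives the explicit change of variables (\ref{closed}), which preserves the master equation for any $W$, any $X$ and any finite parameter depending on fields and antifields. For the autonomous equations the answer is negative. We derive the exact criteria (\ref{crit}), (\ref{tower}) and (\ref{fieldcrit}), show that an ordinary change of the gauge parameter already violates them, and exhibit a change of gauge that no power-series parameter can generate. We then treat the $Sp(2)$ case, where a restriction appears at first order as well.

\section{Finite transformations in the standard $W$-$X$ formulation}

Let $z^A=\{\Phi^\alpha;\Phi^*_\alpha\}$ be the fields and antifields, of parities $\{\varepsilon_\alpha;\varepsilon_\alpha+1\}$. Let $\lambda^\alpha$ be Lagrange multipliers of parity $\varepsilon_\alpha+1$; they are never transformed. With $\kappa:=\hbar/i$, the partition function is
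\begin{equation}
Z=\int\meas\;e^{(W+X)/\kappa}.
\end{equation}
We work with finitely many variables, smooth functions and fixed $\hbar\neq0$. In field theory the formulae hold at the usual formal level.

The odd Laplacian $\Delta=(-1)^{\varepsilon_\alpha}\pa_\alpha\pa_*^\alpha$ and the antibracket $\ad(f)g=(f,g)$ obey
\begin{equation}\label{leib}
\Delta(fg)=(\Delta f)g+(-1)^{\varepsilon_f}\big[f\Delta g+(f,g)\big],\qquad
\dv\ad(f)=2(-1)^{\varepsilon_f}\Delta f .
\end{equation}
For a Boson $F$ we put
\begin{equation}
\MM(F):=\tfrac12(F,F)+\kappa\Delta F=\kappa^2e^{-F/\kappa}\Delta e^{F/\kappa},\qquad
\sigma(F):=\ad(F)+\kappa\Delta .
\end{equation}
The operator $\sigma(F)$ differentiates the antibracket, and
\begin{equation}\label{expand}
\MM(F+G)=\MM(F)+\sigma(F)G+\tfrac12(G,G),\qquad \sigma(F)\MM(F)=0 .
\end{equation}
The quantum master equations are $\MM(W)=\MM(X)=0$. They make $\sigma(W)$ and $\sigma(X)$ nilpotent. The action $W$ does not depend on $\lambda$. The standard choice of $X$ is
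\begin{equation}\label{XPsi}
X_\Psi=\big(\Phi^*_\alpha-\Psi(\Phi)\rpa_\alpha\big)\lambda^\alpha .
\end{equation}

Let $\psi$ be a Fermionic function; the parameter of \cite{BBL} is $\mu=\psi/2\kappa$. The BRST-BV generator is the vector field
\begin{equation}\label{gen}
\HH[X,\psi]:=\frac12D-\frac1{2\kappa}\,\psi\,\ad(X-W),\qquad D:=-\ad(\psi).
\end{equation}
Note that $DF=(F,\psi)$ and $D\psi=0$. By (\ref{leib}),
\begin{equation}\label{prod}
\sigma(F)(\psi f)=(\sigma(F)\psi)f-\psi\,\sigma(F)f+\kappa Df .
\end{equation}
The master equations and (\ref{leib}) give
\begin{align*}
\HH(W+X)&=\tfrac12D(W+X)+\psi\Delta(X-W),\\
\kappa\,\dv\HH&=\kappa\Delta\psi+\tfrac12D(X-W)-\psi\Delta(X-W).
\end{align*}
Their sum is the known infinitesimal identity \cite{BBD,BBL}
\begin{equation}\label{inf}
\HH(W+X)+\kappa\,\dv\HH=\sigma(X)\psi .
\end{equation}

Now let $\psi$ be finite, and let $t$ be a Bosonic parameter. The transformations below always exist as formal series in $t$. They exist for all real $t$ when the anticanonical flow $e^{tD}$ is complete (see the Appendix). This is the case for every real $\psi(\Phi)$, for which $e^{tD}$ translates the antifields. Since $[\Delta,\psi]=(\Delta\psi)+D$, the formula $e^{F_t/\kappa}:=e^{t[\Delta,\psi]}e^{F/\kappa}$ means
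\begin{equation}\label{Ft}
F_t=e^{tD}F+\kappa\int_0^t\!ds\,e^{sD}\Delta\psi,\qquad \pa_tF_t=\sigma(F_t)\psi .
\end{equation}
The operator $[\Delta,\psi]$ commutes with $\Delta$, so $X_t$ and $W_t$ solve the master equation \cite{BBD}.

We define the finite transformation $z\to\bar z(t,z)$ by the Lie equation with running $X$,
\begin{equation}\label{Lie}
\pa_t\bar z^A=\HH_t\,\bar z^A,\qquad \HH_t:=\HH[X_t,\psi],\qquad \bar z^A|_{t=0}=z^A ,
\end{equation}
where $\HH_t$ acts on the initial data $z$. We write $\bar f=f(\bar z)$ and denote the Jacobian by $\JJ$. As shown in the Appendix, $\bar W+\bar X+\kappa\ln\JJ$ is the unique solution of
\begin{equation}\label{transp}
\pa_tf=\HH_tf+\kappa\,\dv\HH_t,\qquad f|_{t=0}=W+X .
\end{equation}
Apply (\ref{inf}) to the solution $X_t$ and use (\ref{Ft}). This shows that $W+X_t$ solves (\ref{transp}) too. Hence
\begin{equation}\label{main}
\bar W+\bar X+\kappa\ln\JJ=W+X_t .
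\end{equation}

To integrate (\ref{Lie}), we look for $\bar f$ in the form $e^{tD/2}(f+\psi K_tf)$, with $K_0=0$. The map $e^{sD}$ preserves products, antibrackets and $\psi$. By (\ref{Ft}), it also satisfies $e^{sD}(F_u-G_v)=F_{u+s}-G_{v+s}$. We introduce
\begin{equation}
\hat Y_t:=e^{-tD/2}(X_t-W)=X_{t/2}-W_{-t/2},\qquad S_t:=X_{t/2}+W_{-t/2},
\end{equation}
and note that $\pa_tS_t=\frac12D\hat Y_t$. The Lie equation becomes
\[
\psi\,\pa_tK_tf=-\frac1{2\kappa}\psi\,(\hat Y_t,f+\psi K_tf)
=-\frac1{2\kappa}\psi\big[(\hat Y_t,f)+2(\pa_tS_t)K_tf\big],
\]
where $\psi^2=0$ was used. It has the integrating factor $e^{S_t/\kappa}$, so that
\[
K_t=-\frac1{2\kappa}\int_0^t\!ds\;e^{(S_s-S_t)/\kappa}\,\ad(\hat Y_s).
\]
Applying $e^{tD/2}$ and setting $u=(t-s)/2$, $\tilde z:=e^{tD/2}z$, we arrive at
\begin{equation}\label{closed}
\boxed{\;\bar z^A=\tilde z^A-\frac{\psi}{\kappa}\int_0^{t/2}\!du\;
e^{(W_u+X_{t-u}-W-X_t)/\kappa}\,\big(X_{t-u}-W_u\,,\,\tilde z^A\big).\;}
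\end{equation}
The same formula holds with any function $f(z)$ in place of $z^A$.

\medskip\noindent
{\bf (I)} {\it For any solutions $W$, $X$ and any finite Fermion $\psi$, the change of variables (\ref{closed}) keeps $W$ fixed and replaces $X$ by $X_t$. The new action solves the master equation and does not depend on $W$.}
\medskip

Eq.\ (\ref{main}) extends, as a series in $t$, to a Fermionic operator $\psi$. Indeed, define $X_t$ by the same exponential formula and put $\psi_t:=e^{-X_t/\kappa}(\psi e^{X_t/\kappa})$. Then $\pa_tX_t=\sigma(X_t)\psi_t$, and the argument applies with $\HH_t=\HH[X_t,\psi_t]$. This covers the whole class of gauges that is reached in \cite{BBL} by integration by parts.

As a check, let $W$ be linear in the antifields, and take $X=X_\Psi$ and $\psi=\psi(\Phi)$. Then $X_t=X_{\Psi+t\psi}$. With $p=(X,\psi)$ and $q=(W,\psi)$, Eq.\ (\ref{closed}) gives
\begin{equation}
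\bar\Phi^\alpha=\Phi^\alpha-\psi\,\frac{e^{t(q-p)/2\kappa}-1}{q-p}\,(X-W,\Phi^\alpha).
\end{equation}
Integration over the antifields sets $(X,\Phi^\alpha)=-(W,\Phi^\alpha)$, so that $p=-q$. The shift becomes $\psi\,q^{-1}(e^{tq/\kappa}-1)(W,\Phi^\alpha)$, which is the transformation of \cite{LL} up to conventions.

We turn to the autonomous Lie equation of \cite{BBL}, in which the generator is frozen at $\HH=\HH[X,\psi]$. By (\ref{inf}) and (\ref{transp}), it replaces $X$ by $X'=X+C_t$, where
\begin{equation}\label{C}
\pa_tC_t=\HH C_t+p,\qquad C_t=\int_0^t\!ds\,e^{s\HH}p,\qquad p:=\sigma(X)\psi .
\end{equation}
At $t=1$ this is the action $X'$ of \cite{BBL}; rescaling $t$ amounts to rescaling $\psi$. We call $\psi$ {\it admissible} if $\MM(X')=0$ to all orders in $t$.

Put $Y:=X-W$ and $B_t:=X_{t/2}-X$. By (\ref{Ft}) and (\ref{expand}),
\begin{equation}\label{B}
2\pa_tB=DB+p,\qquad \sigma(X)B=-\tfrac12(B,B).
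\end{equation}
Substitution shows that $C=2B+\psi N$ solves (\ref{C}), provided that
\begin{equation}\label{N}
2\kappa\,\pa_tN=\kappa DN-(DY)N-2(Y,B),\qquad N_0=0 .
\end{equation}
Since $\kappa D-(DY)=\kappa\,e^{Y/\kappa}De^{-Y/\kappa}$ as an operator, the solution is
\begin{equation}\label{Nsol}
N_t=-\frac1\kappa\int_0^t\!ds\;\exp\Big\{\frac{Y-e^{sD/2}Y}{\kappa}\Big\}\,e^{sD/2}(Y,B_{t-s}).
\end{equation}
Eqs.\ (\ref{expand}) and (\ref{B}) give $\MM(X+2B)=(B,B)$. Applying $\Delta$ to $(\psi N)^2=0$ shows that $(\psi N,\psi N)$ is a multiple of $\psi$. Therefore (\ref{expand}) and (\ref{prod}) turn the condition $\psi\,\MM(X')=0$ into
\begin{equation}\label{crit}
\psi\,\big[(B,B)+(p+2DB)N+\kappa DN\big]=0 .
\end{equation}
Eliminating $\kappa DN$ by (\ref{N}) and using (\ref{B}), we obtain the equivalent form
\begin{equation}\label{crit2}
\psi\,\big[2\kappa\,\pa_tN+(DY+p+2DB)N-2\sigma(W)B\big]=0 .
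\end{equation}

Now let $X$ be linear and homogeneous in $\lambda$, as in (\ref{XPsi}), and let $\psi=\psi(z)$, as in \cite{BBL}. In each order in $t$, all quantities are polynomials in $\lambda$. We denote by $f^{[k]}$ the part of $f$ of degree $k$ in $\lambda$. Both $p$ and $B$ have degree at most one. We call $\psi$ {\it regular} if $p^{[1]}=(X,\psi)$ is not a zero divisor. For this it suffices that $p^{[1]}$, with all odd variables set to zero, be non-zero on a dense set.

For regular $\psi$, condition (\ref{crit}) is also sufficient. Suppose that it holds while $\MM(X')\neq0$. Let $m\ne0$ be the part of highest degree in the lowest non-vanishing order in $t$ of $\MM(X')$. Then $\psi m=0$, and the second identity in (\ref{expand}) gives $(X,m)=0$. Hence $0=(X,\psi m)=p^{[1]}m$, a contradiction.

Assume (\ref{crit}), and consider $v:=\psi N$. Suppose that $v$ contains terms of degree two or more. Take the lowest order in $t$ where this happens, and the highest degree $k$ in that order. Since $DB=O(t)$, the part of (\ref{crit}) of degree $k+1$ in that order is $p^{[1]}v^{[k]}=0$, which is impossible. So $v$ has degree at most one. The part of degree two of (\ref{crit2}) now reads
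\[
\big(p^{[1]}+DB^{[1]}\big)\,v^{[1]}=0 .
\]
The first factor is a series in $t$ that starts with $p^{[1]}$. Thus $v^{[1]}=0$, and $v$ does not depend on $\lambda$. We have $B=tp/2+O(t^2)$ and $N=O(t^2)$. The lowest orders of the degree-two part of (\ref{crit}) and of the degree-one part of (\ref{crit2}) then give
\begin{equation}\label{nec}
\psi\,(p^{[1]},p^{[1]})=0,\qquad \psi\,\sigma(W)p^{[1]}=0 .
\end{equation}

Suppose in addition that $\Delta\psi=0$. Then $p$ and $B=(e^{tD/2}-1)X$ are homogeneous of degree one. The degree-one part of (\ref{crit}) is $(p+2DB)v=0$. Hence $v=0$, and (\ref{N}) gives $\psi(Y,B)=0$, that is,
\begin{equation}\label{tower}
\psi\,\big(X-W,\,D^nX\big)=0,\qquad n=1,2,\dots
\end{equation}
Conversely, (\ref{tower}) and (\ref{Nsol}) give $v=0$. The degree-two parts of (\ref{tower}) and (\ref{B}) give $\psi(B,B)=-2\psi(X,B)=0$, so (\ref{crit}) holds.

\medskip\noindent
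{\bf (II)} {\it Let $X$ be linear and homogeneous in $\lambda$. A regular parameter $\psi(z)$ is admissible if and only if (\ref{crit}) holds, and this requires (\ref{nec}). If $\Delta\psi=0$, admissibility is equivalent to (\ref{tower}), and then $X'=2X_{t/2}-X$.}
\medskip

For $X=X_\Psi$ and $\psi=\psi(\Phi)$ we have $D^2X=0$ and $(X,p)=0$. Only one condition survives in (\ref{tower}):
\begin{equation}\label{fieldcrit}
\psi\,\big(W,(X,\psi)\big)=0 .
\end{equation}
When it holds, $\HH p=0$ and $X'=X_{\Psi+t\psi}$ for all $t$.

For real regular $\psi(\Phi)$, this condition is necessary even if the master equation is imposed at just one value $t\ne0$. Here $B=tp/2$, and (\ref{Nsol}) becomes
\[
\psi N=\frac1{2\kappa}\int_0^t\!ds\,e^{-sp/2\kappa}g(s),\qquad
g(s):=(t-s)\,\psi\,e^{(W_{s/2}-W)/\kappa}\,e^{sD/2}(W,p),
\]
with $g$ linear in $\lambda$. Eq.\ (\ref{crit}) reads $(p+\kappa D)(\psi N)=0$. We take its part of degree $k+1$ and cancel $p^k$, obtaining
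\[
\int_0^t\!ds\,\big(k\,s^{k-1}g-\tfrac12s^kDg\big)=0,\qquad k=0,1,\dots
\]
For $k\geq1$ we integrate by parts, using $g(t)=0$. All moments of $s\,(\pa_sg+\frac12Dg)$ vanish, so $\pa_sg+\frac12Dg=0$. Integrating this over $[0,t]$ and using the equation with $k=0$, we find $g(0)=0$, which is (\ref{fieldcrit}).

\medskip\noindent
{\bf (III)} {\it For $X=X_\Psi$, real regular $\psi(\Phi)$ and any fixed $t\neq0$, the action $X'$ solves the master equation if and only if (\ref{fieldcrit}) holds.}
\medskip

Consider any theory with a non-minimal pair, $W=W_0+\bar c^{\,*}h$. Here $\bar c$ is an antighost, $h$ is its Nakanishi-Lautrup field, and $W_0$ contains neither of them nor their antifields. Let $\ell$ (even) and $\eta$ (odd) be the multipliers $\lambda$ for $\bar c$ and $h$. A non-zero polynomial $\chi$ defines a regular parameter $\psi=\bar c\,\chi(h)$, with
\begin{equation}\label{ex}
p=-\ell\chi-\bar c\,\chi'\eta,\qquad r:=(W,p)=\eta\,h\chi',\qquad \psi r=\bar c\,\eta\,h\chi\chi' .
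\end{equation}
Thus (\ref{fieldcrit}) fails for every non-constant $\chi$. The choice $\chi=h$ is the usual change of the gauge parameter. This answers the question of \cite{BBL} in the negative.

One may try to repair the parameter order by order, as proposed in \cite{BBL}. Put $t=1$ and take a series $\epsilon\psi_{(1)}+\epsilon^2\psi_{(2)}+\dots$ with arbitrary smooth coefficients, which may now depend on $\lambda$ as well. Require only that its first-order effect $\sigma\psi_{(1)}$ equal the $p$ in (\ref{ex}), where $\sigma=\sigma(X_\Psi)$. Then
\[
C=\epsilon p+\epsilon^2\Big[\sigma\psi_{(2)}-\frac14(\psi_{(1)},p)+\frac1{4\kappa}\psi_{(1)}r\Big]+O(\epsilon^3).
\]
We have $\sigma p=0$ and $\sigma(\psi_{(1)},p)=(p,p)=0$. Eqs.\ (\ref{expand}) and (\ref{prod}) therefore give
\begin{equation}
\MM(X')=\frac{\epsilon^2}{4\kappa}\Big[p\,r-\psi_{(1)}(X,r)-\kappa(\psi_{(1)},r)\Big]+O(\epsilon^3).
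\end{equation}
The last two terms are proportional to $(h\chi')'$. For $\chi=h-h^2/4$ they vanish at $h=1$, while $pr=-\frac38\,\ell\eta\neq0$ there.

\medskip\noindent
{\bf (IV)} {\it No autonomous transformation whose parameter is a series $O(\epsilon)$ with smooth coefficients generates the change $\Psi\to\Psi+\epsilon\,\bar c\,(h-h^2/4)$. None generates any other solution of the master equation that agrees with this change to first order.}
\medskip

The transformation (\ref{closed}) generates this change exactly.

\section{Ward identities in the standard $W$-$X$ formulation}

Let $J_A$ be sources, write $Jz=J_Az^A$, and let $\langle\dots\rangle_J$ be the normalized mean value in
\begin{equation}\label{ZJ}
Z_X[J]=\int\meas\;e^{(W+X+Jz)/\kappa}.
\end{equation}
As usual, boundary terms in path integrals are dropped. Eq.\ (\ref{main}) gives
\begin{equation}\label{Ward}
\Big\langle \exp\big\{[J(\bar z-z)+X_t-X]/\kappa\big\}\Big\rangle_J=1 .
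\end{equation}
Unlike the identity of \cite{BBL}, this always relates two solutions of the master equation. By (\ref{closed}), its explicit form is
\begin{multline}
Z_X[J]=\int\meas\;e^{J\tilde z/\kappa}\Big[e^{(W+X_t)/\kappa}\\
-\frac\psi{\kappa^2}\int_0^{t/2}\!du\;e^{(W_u+X_{t-u})/\kappa}\,(X_{t-u}-W_u,J\tilde z)\Big].
\end{multline}

There is also a finite identity in which $X$ enters only through the weight. Put $\rho=e^{(W+Jz)/\kappa}$ and $T=[\Delta,\psi]$. Since $T$ commutes with $\Delta$,
\[
e^{tT}\rho-\rho=\int_0^t\!ds\,\big[\Delta(\psi e^{sT}\rho)+\psi e^{sT}\Delta\rho\big].
\]
The first term drops out upon integration against $e^{X/\kappa}$. We have $\Delta\rho=\kappa^{-2}\MM(W+Jz)\rho$ and $e^{sT}\rho=e^{\Gamma_s/\kappa}\rho$, where $\Gamma_s:=W_s-W+J(e^{sD}z-z)$. Hence
\begin{equation}\label{Ward2}
\Big\langle e^{\Gamma_t/\kappa}-\frac\psi{\kappa^2}\int_0^t\!ds\;e^{\Gamma_s/\kappa}\,
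e^{sD}\Big[(W,Jz)+\frac12(Jz,Jz)\Big]\Big\rangle_J=1 .
\end{equation}
For constant $\psi$ this reduces to the infinitesimal $X$-free identity of \cite{BBL}.

\section{Finite transformations in the $Sp(2)$-symmetric $W$-$X$ formulation}

Let now $z^A=\{\Phi^\alpha,\pi^{\alpha a};\Phi^*_{\alpha a},\Phi^{**}_\alpha\}$, of parities $\{\varepsilon_\alpha,\varepsilon_\alpha+1;\varepsilon_\alpha+1,\varepsilon_\alpha\}$, and let $\lambda^\alpha$ have parity $\varepsilon_\alpha$. With $\varepsilon^{12}=\varepsilon_{21}=1$, the basic operators are \cite{BMS,BBL}
\begin{equation}
\begin{gathered}
\Delta^a=(-1)^{\varepsilon_\alpha}\big(\pa_\alpha\pa_*^{\alpha a}-\varepsilon^{ab}\pa_{\alpha b}\pa_{**}^\alpha\big),\\
V^a=\varepsilon^{ab}\Phi^*_{\alpha b}\pa^\alpha_{**},\qquad
\Delta^a_\pm=\Delta^a\pm\kappa^{-1}V^a .
\end{gathered}
\end{equation}
Each $\Delta^a$ defines an antibracket $(\,,)^a$ by (\ref{leib}). For either sign, $[\Delta^a_\pm,\Delta^b_\pm]=0$. The master equations are $\Delta_+^ae^{W/\kappa}=\Delta_-^ae^{X/\kappa}=0$, and $W$ does not depend on $\pi$ or $\lambda$. The operators
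\begin{equation}
\sigma^a(X):=\kappa\,e^{-X/\kappa}\Delta_-^a\,e^{X/\kappa}=\ad^a(X)+\kappa\Delta^a-V^a
\end{equation}
are nilpotent and anticommute. The standard gauge, with gauge Boson $F(\Phi)$, is
\begin{equation}
\begin{gathered}
X_F=\Phi^*_{\alpha a}\pi^{\alpha a}+\Phi^{**}_\alpha\lambda^\alpha+d^1d^2F,\\
d^af:=(-1)^{\varepsilon_f}f\big(\rpa_\alpha\pi^{\alpha a}+\varepsilon^{ab}\rpa_{\alpha b}\lambda^\alpha\big).
\end{gathered}
\end{equation}
On functions of $\Phi,\pi,\lambda$ one has $\sigma^a(X_F)=d^a$.

For a Fermionic doublet $\psi_a=2\kappa\mu_a$, the generator is
\begin{equation}
\begin{gathered}
\HH[X,\psi_a]:=\frac12D-\frac1{2\kappa}\psi_aQ^a,\\
D:=-\ad^a(\psi_a),\qquad Q^a:=\ad^a(X-W)-2V^a .
\end{gathered}
\end{equation}
As in Section 2, one finds
\begin{align*}
\HH(W+X)&=\tfrac12D(W+X)+\psi_a\Delta^a(X-W),\\
\kappa\,\dv\HH&=\kappa\Delta^a\psi_a-V^a\psi_a+\tfrac12D(X-W)-\psi_a\Delta^a(X-W),
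\end{align*}
so that \cite{BBL}
\begin{equation}\label{inf2}
\HH(W+X)+\kappa\,\dv\HH=\sigma^a(X)\psi_a .
\end{equation}
This variation preserves the master equation to first order exactly when $\sigma^b\sigma^a\psi_a=0$, that is,
\begin{equation}\label{first}
\sigma^1(X)\,\sigma^2(X)\,\psi_a=0 .
\end{equation}
The first-order stability asserted in \cite{BBL} needs this condition. For example, with $X=X_F$ it excludes all non-constant $\psi_a(\Phi)$. It is met by the familiar parameters of potential type \cite{BMS,MR}.

Let $\nu$ be a finite Bosonic function or operator. Consider the family of gauges \cite{BBL}
\begin{equation}\label{Xt2}
e^{X_t/\kappa}:=\exp\big\{t\kappa\,[\Delta^1_-,[\Delta^2_-,\nu]]\big\}\,e^{X/\kappa}.
\end{equation}
The exponent commutes with $\Delta_-^a$, so $X_t$ solves the master equation. With $\nu_t:=e^{-X_t/\kappa}(\nu e^{X_t/\kappa})$ we get
\begin{equation}
\pa_tX_t=\sigma^1(X_t)\sigma^2(X_t)\nu_t=\sigma^a(X_t)\psi_a(t),\qquad
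\psi_a(t):=-\tfrac12\varepsilon_{ab}\,\sigma^b(X_t)\nu_t .
\end{equation}
We use the Lie equation (\ref{Lie}) with $\HH_t=\HH[X_t,\psi_a(t)]$; now the parameters run as well. By (\ref{inf2}), $W+X_t$ solves (\ref{transp}), and (\ref{main}) follows as before.

\medskip\noindent
{\bf (V)} {\it For any solutions $W$, $X$ and any $\nu$, this change of variables keeps $W$ fixed and replaces $X$ by the solution (\ref{Xt2}), to all orders in $t$.}
\medskip

For $X=X_F$ and real $\nu=\nu(\Phi)$, the transformation can be written out for all real $t$. Here $X_t=X_{F+t\nu}$, a change that was obtained with different generators in \cite{BBLT,MR}. The parameters $\psi_a=-\frac12\varepsilon_{ab}d^b\nu$ do not run, $D\psi_a=0$, and $e^{tD}$ translates the antifields. Let $Q^a_t$ be $Q^a$ with $X_t$ in place of $X$, and put
\[
R^a_t:=-\frac1{2\kappa}\,e^{-tD/2}Q^a_t\,e^{tD/2},\qquad M^a{}_b:=(R^a_t\psi_b).
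\]
The ansatz
\begin{equation}\label{closed2}
\bar f=e^{tD/2}\big(1+\psi_aK^a_t+\psi_1\psi_2L_t\big)f
\end{equation}
solves the Lie equation if
\[
\pa_tK^a=R^a+M^a{}_bK^b,\qquad \pa_tL=M^a{}_aL+R^2K^1-R^1K^2 .
\]
Let the $2\times2$ matrix $U(t,s)$ solve $\pa_tU=MU$ with $U(s,s)=1$. Then
\begin{equation}
K^a_t=\int_0^t\!ds\,U^a{}_b(t,s)R^b_s,\qquad
L_t=\int_0^t\!ds\,\det U(t,s)\,\big(R^2_sK^1_s-R^1_sK^2_s\big).
\end{equation}

We turn to the autonomous equation, with $X=X_F$ and $\psi_a=\psi_a(\Phi,\pi)$. It gives $X'=X+C_t$ as in (\ref{C}), with $p=d^a\psi_a$. The part of $\sigma^a(X_F)$ of highest degree in $\lambda$ is the nilpotent vector field $\hat d^a:=\ad^a(X_F^{[1]})$. Put $n^a{}_b:=\hat d^a\psi_b$, and call $\psi_a$ regular if $\det n$ is not a zero divisor. For potential parameters, $n^a{}_b=-\frac12\delta^a_b\,\nu\rpa_\alpha\lambda^\alpha$.

To first order in $t$, admissibility means $d^1d^2\psi_a=0$. This implies $d^ap=0$ and, in highest degree, $\hat d^cn^a{}_b=0$. Since $p$ contains no antifields, we also have $Dp=0$, $V^ap=0$ and $(p,p)^a=0$. Hence
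\[
\HH p=\frac m{2\kappa},\qquad m:=\psi_a(W,p)^a ,
\]
and the master equation at order $t^2$ is $\sigma^a(X_F)\,m=0$. Let $m'$ be the part of $m$ of highest degree in $\lambda$. Then $\hat d^am'=0$ and $\psi_1\psi_2m'=0$, so
\[
0=\hat d^2\hat d^1(\psi_1\psi_2m')=(\det n)\,m' .
\]
For regular parameters this forces $m=0$. Conversely, if $d^ap=0$ and $m=0$, then $X'=X_F+tp$, which solves the master equation.

\medskip\noindent
{\bf (VI)} {\it For $X=X_F$, regular parameters $\psi_a(\Phi,\pi)$ are admissible if and only if}
\begin{equation}\label{crit3}
d^1d^2\psi_a=0\qquad\text{and}\qquad \psi_a\,(W,d^b\psi_b)^a=0 .
\end{equation}

The second condition fails already in the Abelian model
\[
W=\varphi^*_ac^a+(\varepsilon^{ba}c^*_{ba}+\varphi^{**})\,h ,
\]
where $\varphi$ and $h$ are Bosons and $c^*_{ba}$ are the antifields of the ghost $c^b$. This action satisfies $\frac12(W,W)^a=-V^aW$ and $\Delta^aW=0$. Take $\nu=\varphi^2/2$, and let $\pi^a$ and $\lambda$ belong to $\varphi$. Then $\psi_a=-\frac12\varepsilon_{ab}\varphi\pi^b$ and $p=\pi^1\pi^2-\varphi\lambda$, so that $m^{[1]}=\frac12\varepsilon_{ab}\,\varphi\lambda\,\pi^bc^a\neq0$.

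\section{Ward identities in the $Sp(2)$-extended $W$-$X$ formulation}

Define $Z_X[J]$ by (\ref{ZJ}) with the variables of Section 4. By (V), the identity (\ref{Ward}) holds for every $\nu$, with $X_t$ given by (\ref{Xt2}).

For the $X$-free identity, put $\rho=e^{(W+Jz)/\kappa}$ and $T=\kappa[\Delta_+^1,[\Delta_+^2,\nu]]$. The operator $T$ commutes with $\Delta^a_+$. It differs from $\kappa\nu\Delta_+^1\Delta_+^2$ by terms in which some $\Delta_+^a$ stands leftmost. Such terms vanish upon integration against $e^{X/\kappa}$, because the transpose of $\Delta^a_+$ is $\Delta_-^a$. Integrating $\pa_se^{sT}\rho=Te^{sT}\rho$ over $s$, we obtain
\begin{equation}
\Big\langle\rho^{-1}\Big[e^{tT}-\kappa\nu\int_0^t\!ds\;e^{sT}\Delta_+^1\Delta_+^2\Big]\rho\Big\rangle_J=1 .
\end{equation}

\section{Conclusions}

The restriction on the finite parameter suspected in \cite{BBL} is real, and it involves the dynamical action $W$. It comes from freezing $X$ in the generator and is not intrinsic to the $W$-$X$ formulation. Once $X$ runs, every Fermion $\psi$ in the standard case, and every Boson $\nu$ in the $Sp(2)$ case, defines a change of variables that preserves both master equations.

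For $\Delta\psi\ne0$ we have not reduced the exact criterion (\ref{crit}) to a form as simple as (\ref{tower}). In the $Sp(2)$ case the generator in (\ref{Xt2}) is in general not a first-order operator, and for general $X$ and $\nu$ we obtain the transformation only as a series in $t$.

\appendix
\section{Transport equations}

Let $\HH_t$ be a Bosonic vector field, and consider the linear equation
\begin{equation}\label{A1}
\pa_tf=\HH_tf+g_t
\end{equation}
with given initial value. As a series in $t$, it has a unique solution by recursion.

For real $t$, suppose that $\HH_t=\frac12D+\psi_a\mathcal{R}^a_t$, with one or two Fermionic functions $\psi_a$ and Fermionic vector fields $\mathcal{R}_t^a$. Suppose also that $D\psi_a=0$ and that $e^{tD}$ is complete. The substitution $f=e^{tD/2}f'$ removes $D$ and preserves the form of the second term. Expand $f'$ in the odd variables. The remaining vector field does not lower the degree in these variables, and its degree-preserving part contains no derivatives with respect to even variables. So (\ref{A1}) becomes a finite triangular system of linear ordinary differential equations, with the even variables as parameters. It has a unique smooth solution for all $t$.

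Let $\bar z$ solve $\pa_t\bar z^A=\HH_t\bar z^A$. Then
\[
\bar z(t+\delta,z)=\bar z(t,z+\delta\,\HH_tz)+O(\delta^2).
\]
The chain rule and the multiplicativity of the superdeterminant give
\begin{equation}
\pa_t\bar f=\HH_t\bar f,\qquad \pa_t\ln\JJ=\HH_t\ln\JJ+\dv\HH_t .
\end{equation}
Thus $\bar W+\bar X+\kappa\ln\JJ$ solves (\ref{transp}), and by the above it is the only solution.

\end{document}
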